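# Sharp reality threshold for the $\mathcal{PT}$-invariant one-dimensional Coulomb problem

Claude

*Autonomous unpublished manuscript*

## Abstract

The $\mathcal{PT}$-invariant potential
$$V(x)=\frac{\alpha^2-\frac14}{(x-ic)^2}+\frac{\beta}{|x-ic|}$$
is studied on the real line at attractive coupling. Its spectrum is proved to be real for all $\beta<0$ and $c>0$ if and only if $\alpha\le1$. For larger $\alpha$ it is still real when $|\beta|c\ge\frac56(\alpha^2-\frac14)$. In both cases there are infinitely many bound states, all simple, with pseudo-norms of alternating sign. For $\alpha>1$ and small $c$, complex conjugate pairs appear, and their imaginary parts are found to leading order. The double series of energies proposed earlier for this model is recovered as the limit $c\to0$ when $0<\alpha<\frac12$. Half of that series is absent from the limit when $\alpha>\frac12$.

**Key words:** $\mathcal{PT}$-symmetry, Coulomb potential, real spectrum, quasi-parity, pseudo-norm.

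## I. Introduction

The work of Bender and Boettcher [1] raised the question of which $\mathcal{PT}$-invariant Hamiltonians have a real spectrum. For confining power potentials, reality was proved by Dorey, Dunning and Tateo [2] and by Shin [3]. Trinh [4] and, most recently, Ramond [5] obtained the simplicity of the levels and the signs of their pseudo-norms. Potentials that vanish at infinity are less well understood, and numerical studies commonly find both real and complex levels [6]. The Coulomb problem has been solved at imaginary coupling on curved complex contours [7,8], and with complex parameters on the half-line [9].

A model on the whole real line, at real coupling, was proposed by Sinha and Roychoudhury [10]:
$$
H=-\frac{d^2}{dx^2}+V,\qquad V(x)=\frac{G}{(x-ic)^2}+\frac{\beta}{|x-ic|},\qquad G=\alpha^2-\tfrac14 . \tag{1}
$$
In analogy with Znojil's oscillator [11], they gave for $0<\alpha<1$ the real levels
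$$
\mathcal E_{qn}=-\frac{\beta^2}{(2n+1-2q\alpha)^2},\qquad q=\pm1,\quad n=0,1,2,\dots \tag{2}
$$
Here $|x-ic|=\sqrt{x^2+c^2}$ is the ordinary modulus. With this meaning, (2) cannot be exact for general $c$. Every eigenvalue obeys ${\rm Re}\,E\ge-|G|/c^2-|\beta|/c$, whereas (2) does not depend on $c$. Moreover, the wave functions of [10] have constant phase, so they do not solve the equation when $G\neq0$. To our knowledge the reality of the spectrum of (1) has remained unproved.

In this paper we settle the question for $\beta<0$. Throughout, $\alpha\ge0$, $c>0$, and $H$ acts in $L^2(\mathbb R)$ with the domain of $-d^2/dx^2$.

**Theorem 1.** *Let $\beta<0$, and suppose that*
$$
\alpha\le1\qquad\text{or}\qquad|\beta|c\ge\tfrac56\left(\alpha^2-\tfrac14\right).
$$
*Then the spectrum of $H$ consists of $[0,\infty)$ and an infinite sequence of negative eigenvalues $E_0<E_1<\cdots\to0$. Each $E_n$ is algebraically simple, and its eigenfunction satisfies*
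$$
(-1)^n\int_{-\infty}^\infty\overline{\psi_n(-x)}\,\psi_n(x)\,dx>0 .
$$

**Theorem 2.** *Fix $\beta<0$ and let $c\to0$. In compact subsets of $\Omega=\mathbb C\setminus[0,\infty)$ the eigenvalues behave as follows.*

*(a) If $0<\alpha<\frac12$, their limits are exactly the numbers (2). One eigenvalue tends to each $\mathcal E_{qn}$, and its pseudo-norm has the sign $q$.*

*(b) If $\alpha>\frac12$, their limits are exactly the $\mathcal E_{-1,n}$. Two eigenvalues, counted with multiplicity, tend to each.*

*(c) If $\alpha>1$, these two eigenvalues are*
$$
E=-\frac{\beta^2}{N^2}\pm\frac{2i|\beta|^3c}{\alpha N^3}+o(c),\qquad N=2n+1+2\alpha . \tag{3}
$$

Thus $\alpha\le1$ is necessary and sufficient for the spectrum to be real at all $\beta<0$ and $c>0$.

The comparison of Hadamard products at $E$ and $\bar E$ used below comes from [2,3]. Its formulation through a cross-ratio with monotone phase is as in [5], and the sign argument follows [4,5]. Those works rely on a discrete spectrum and on entire spectral determinants. Here there is a continuum, with levels accumulating at its edge, so we form the products on finite segments and pass to the limit. The main new step is the estimate of Section IV, which reaches the sharp value $\alpha=1$.

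Section II collects the consequences of $\mathcal{PT}$-symmetry. Reality is proved in Sections III and IV. The wave functions are normalized in Section V, which completes Theorem 1. Theorem 2 is proved in Section VI, and Section VII contains the conclusions.

## II. $\mathcal{PT}$-symmetry

Rescaling $x$ by $c$, we work in Sections II–V with
$$
-\phi''+V\phi=E\phi,\qquad V=\frac{G}{(x-i)^2}-\frac{Z}{\sqrt{1+x^2}},\qquad Z=|\beta|c>0 . \tag{4}
$$
The potential is analytic in the plane cut along $\{iy:|y|\ge1\}$, and $\overline{V(-\bar x)}=V(x)$. On the real line it is bounded and tends to zero. Hence the essential spectrum is $[0,\infty)$, and the spectrum in $\Omega$ consists of isolated eigenvalues.

Write $E=-k^2$ with ${\rm Re}\,k>0$. We use the notation $[f,g]=fg'-f'g$ and $F^*(E)=\overline{F(\bar E)}$.

By the standard theory of an irregular singular point [12], (4) has solutions asymptotic to $e^{\mp kx}x^{\pm Z/2k}$ as ${\rm Re}\,x\to+\infty$ in the strip $|{\rm Im}\,x|\le1$. These asymptotics are locally uniform in $E\in\Omega$. The decaying solution $\psi(x,E)\sim e^{-kx}x^{Z/2k}$ is analytic in $E$. For any solution $\phi$ analytic in $E$, and $-1\le h\le 1$, it follows that
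$$
\lim_{X\to\infty}e^{-kX}X^{Z/2k}\,\phi(X+ih,E)=\frac{e^{ikh}}{2k}\,[\psi,\phi], \tag{5}
$$
locally uniformly in $\Omega$.

The solution decaying on the left is $\psi_-(x,E)=\overline{\psi(-\bar x,\bar E)}$. The eigenvalues in $\Omega$, with their algebraic multiplicities, are the zeros of
$$
D(E)=[\psi_-,\psi]=\left(\psi^*\psi'+\psi\,\psi'^*\right)\big|_{x=0}. \tag{6}
$$
Note that $D^*=D$.

Call a solution *symmetric* if $\overline{\phi(-\bar x,\bar E)}=\phi(x,E)$. For two symmetric solutions put $A=[\psi,\phi_1]$ and $B=[\psi,\phi_2]$. Then $[\psi_-,\phi_1]=-A^*$ and $[\psi_-,\phi_2]=-B^*$. The Plücker identity for Wronskians gives
$$
D\,[\phi_1,\phi_2]=AB^*-A^*B . \tag{7}
$$
Finally, along any horizontal line,
$$
\left({\rm Im}\,\bar\phi\phi'\right)'={\rm Im}(V-E)\,|\phi|^2 . \tag{8}
$$

## III. One-dimensional Coulomb-like potential

We look for symmetric solutions $\phi_1,\phi_2$, entire in $E$ of order at most $\frac12$, with the following properties.

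(i) For every $X>0$, the zeros of $E\mapsto\phi_1(X+i,E)$ lie in ${\rm Im}\,E>0$.

(ii) For a fixed $h\in\{-1,0\}$ and every $X>0$, the zeros of $E\mapsto\phi_2(X+ih,E)$ lie in ${\rm Im}\,E<0$.

(iii) Neither $A$ nor $B$ vanishes for $E<0$.

**The first solution.** Let $\phi_1$ be the solution with $\phi_1\sim(1+ix)^{\frac12+\alpha}$ as $x\to i$. It is symmetric by uniqueness.

On the line $x=r+i$, write $\phi_1=(ir)^{\frac12+\alpha}y$. Then
$$
(r^{1+2\alpha}y')'=-r^{1+2\alpha}\left(E+Z(r^2+2ir)^{-1/2}\right)y,\qquad y(0)=1 .
$$
Volterra iteration shows that $y$ is entire in $E$ and is $O(e^{r\sqrt{|E|}})$ at fixed $r$.

On this line the core $G/r^2$ is real, so
$$
{\rm Im}\,V(r+i)=-Z\,{\rm Im}\,(r^2+2ir)^{-1/2}>0 . \tag{9}
$$
Also ${\rm Im}\,\bar\phi_1\phi_1'\to0$ as $r\to0$. If $\phi_1$ vanishes at $r=X$, or decays at infinity, then (8) forces ${\rm Im}\,E>0$. This proves (i) and the statement about $A$ in (iii).

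**The second solution when $Z\ge\frac56G$.** This case includes every $\alpha\le\frac12$. The singularity of $V$ at $-i$ is integrable, so we may prescribe $\phi_2(-i)=0$ and $\phi_2'(-i)=i$. This solution is symmetric and of order at most $\frac12$. Take $h=-1$.

For $t>0$,
$$
{\rm Im}\,V(t-i)=G\,\frac{4t}{(t^2+4)^2}-Z\,{\rm Im}\,(t^2-2it)^{-1/2}.
$$
The coefficients of $G$ and $-Z$ are both positive. With $y=t/\sqrt{t^2+4}$, the square of their ratio is
$$
2y^3(1-y^2)+2y^4(1-y^2)\le2\left[\tfrac25\left(\tfrac35\right)^{3/2}+\tfrac4{27}\right]<\tfrac{25}{36}.
$$
Hence ${\rm Im}\,V(t-i)<0$, and (8) gives (ii) and the rest of (iii).

The remaining case of Theorem 1 is $\frac12<\alpha\le1$ with $Z<\frac56G$. There $\phi_2$ is constructed in Section IV.

**Reality.** An entire function of order less than one, not vanishing at the origin, is a constant times $\prod_j(1-E/\lambda_j)$, where the $\lambda_j$ are its zeros. For ${\rm Im}\,E>0$, properties (i) and (ii) therefore give
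$$
|\phi_1(X+i,E)|\le|\phi_1(X+i,\bar E)|,\qquad|\phi_2(X+ih,\bar E)|\le|\phi_2(X+ih,E)| .
$$
Here ${\rm Im}\,k<0$. Letting $X\to\infty$ in (5), we obtain
$$
|A|\le e^{2\,{\rm Im}\,k}\,|A^*|,\qquad|B^*|\le|B|\qquad({\rm Im}\,E>0). \tag{10}
$$
By (i)–(iii), (5) and Hurwitz's theorem, $A^*$ and $B$ have no zeros in the upper half-plane. Thus
$$
\Phi=\frac{AB^*}{A^*B}\qquad\text{satisfies}\qquad|\Phi|\le e^{2\,{\rm Im}\,k}<1\qquad({\rm Im}\,E>0). \tag{11}
$$
By (7), neither $D$ nor $[\phi_1,\phi_2]$ vanishes there. Since $D^*=D$, the spectrum is real.

## IV. Weak coupling with $\frac12<\alpha\le1$

Put
$$
s=\alpha-\tfrac12\in(0,\tfrac12],\qquad G=s(1+s),\qquad\tau=\frac{Z}{2s}\le\tfrac5{12}(1+s)\le\tfrac58 . \tag{12}
$$
We take $h=0$ and let $\phi=\phi_2$ be the symmetric solution with
$$\phi(0)=1,\qquad\phi'(0)=-i(s+\tau).$$

**Lemma.** *Under (12), $\phi$ has no zero on $x>0$ for any real $E$, and it does not decay at $+\infty$ for any $E<0$.*

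The lemma gives (iii) for $B$. It also gives (ii), by the following deformation.

Fix $X$ and decrease $s$ to zero, keeping $\tau/(1+s)$ constant. At $s=0$ we have $V=0$, and (8) shows that every zero of $\phi(X,\cdot)$ has ${\rm Im}\,E<0$. For $s>0$ the lemma excludes real zeros. Uniformly along the deformation,
$$
\phi(X,E)=\cos(X\sqrt E)+O\!\left(|E|^{-1/2}e^{X|{\rm Im}\sqrt E|}\right).
$$
So there are no zeros on the circles $|E|=(j\pi/X)^2$ for large integers $j$. By the argument principle, the number of zeros in each upper half-disc remains zero.

The rest of this section proves the lemma.

### A. First-order equations

For real $x\ge0$ and real $E$, set
$$
\xi=\frac1{\sqrt{1+x^2}},\qquad\sigma=x\xi,\qquad P=E+Z\xi,\qquad\chi=\phi'+\frac{s\phi}{x-i}.
$$
Then $\xi^2+\sigma^2=1$, $\xi'=-\sigma\xi^2$, $\sigma'=\xi^3$ and $(x-i)^{-1}=\sigma\xi+i\xi^2$. Equation (4) becomes $\chi'=s\chi/(x-i)-P\phi$.

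Write $\phi\bar\chi=R+iJ$ and $L=|\chi|^2-P|\phi|^2$. Then
$$
\begin{aligned}
(|\phi|^2)'&=2R-2s\sigma\xi|\phi|^2, &\qquad R'&=L+2s\xi^2J,\\
(|\chi|^2)'&=2s\sigma\xi|\chi|^2-2PR, & J'&=-2s\xi^2R .
\end{aligned} \tag{13}
$$
At $x=0$ we have $\chi=-i\tau$, $R=0$ and $J=\tau$.

For $E\ge0$, let $Q=J-s\xi^2|\chi|^2/P$. Then
$$
Q'=\frac{s\sigma\xi^3}{P}\left(2-2s-\frac{Z\xi}P\right)|\chi|^2\ge0,\qquad Q(0)=\tau-\frac{s\tau^2}{E+Z}\ge\frac\tau2 .
$$
Hence $J>0$, and $\phi$ does not vanish.

### B. Moment relations

Let $E=-k^2<0$. Suppose, for a contradiction, that $\phi(X)=0$, or that $X=\infty$ and $\phi$ decays, necessarily exponentially. All integrals in this section run over $(0,X)$. Define
$$
I_j=\int\xi^jR,\qquad M_j=\int\xi^{j+1}\sigma|\phi|^2,\qquad\Theta=\int\sigma\left(|\chi|^2+k^2|\phi|^2\right),
$$
and put $\omega=\tau/k$ and $S=\sin\pi s$. The positive numbers $M_j$ decrease with $j$.

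Integrating $(\xi^j|\phi|^2)'$ and $J'$ gives the hypervirial relations
$$
1+2I_j=(j+2s)M_j,\qquad I_2=\frac\tau{2s},\qquad M_2=\frac{s+\tau}{2G}. \tag{14}
$$
Since $2s\le1$, we have $(\xi|\chi|^2)'\le-2P\xi R$. Therefore $-\tau^2\le-2ZI_2+2k^2I_1$. As $ZI_2=\tau^2$, this yields
$$
2I_1\ge\omega^2,\qquad M_1\ge\frac{1+\omega^2}{2\alpha}. \tag{15}
$$

We need two elementary bounds. For $0<\theta\le\pi/2$,
$$
2s\le\frac{\sin2s\theta}{\sin\theta}\le2s\cos\theta+S(1-\cos\theta)\le S . \tag{16}
$$
Indeed, the quotient equals $2s\,{}_2F_1\!\left(1-2s,1+2s;\frac32;\frac{1-\cos\theta}2\right)$. This series has nonnegative coefficients, so it is increasing and convex in $1-\cos\theta$. Secondly, $\sin\pi s\le4s(1-s)$ gives
$$
S^2\le\tfrac{64}{27}s<\tfrac{12}5s . \tag{17}
$$

Now take $\theta=\arctan x$. By (13), $\left(e^{2is\theta}(R+iJ)\right)'=e^{2is\theta}L$, so $\int e^{2is\theta}L=-i\tau$. In particular,
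$$
\int L\sin2s\theta=-\tau,\qquad\int L\sin(\pi s-2s\theta)=\tau\cos\pi s . \tag{18}
$$
By (16), $2s\sigma\le\sin2s\theta\le S\sigma$. The first relation in (18) then gives
$$
\Theta+I_2\le S\tau M_0 . \tag{19}
$$

### C. An upper bound for $\omega$

From (13),
$$
\left(|\chi|^2+P|\phi|^2\right)'=2s\sigma\xi L-Z\sigma\xi^2|\phi|^2 .
$$
Integrate, discard the terms $-k^2$ and $-|\chi(X)|^2$, and use (18). This gives
$$
ZM_1\le\tau^2+Z+\tau\cos\pi s-\int\Delta L,\qquad\Delta=\sin(\pi s-2s\theta)-2s\sigma\xi . \tag{20}
$$
Applying (16) to $\frac\pi2-\theta$ shows that $2s\xi(1-\sigma)\le\Delta\le S\xi(1-\sigma)$. With $\lambda=\frac23S\tau\le\frac12$, we get
$$
\int\Delta L\ge2s\int\xi(1-\sigma)\left(|\chi|^2-\tfrac32\lambda\xi|\phi|^2\right).
$$
Completing a square and using $2R\ge(|\phi|^2)'$ and $1-\sigma\le\xi$, we have
$$
|\chi|^2\ge\lambda(1-\sigma)(|\phi|^2)'-\tfrac12\lambda\,\xi(1-\sigma)|\phi|^2 .
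$$
Insert this and integrate by parts:
$$
\begin{aligned}
\frac1{2s}\int\Delta L&\ge-\lambda+\lambda\int\xi^2(1-\sigma)\left[\sigma(1-\sigma)+2\xi^2-\tfrac12(1-\sigma)-\tfrac32\right]|\phi|^2\\
&=-\lambda-\tfrac32\lambda\int\xi^2\sigma(1-\sigma)(2\sigma-1)|\phi|^2\\
&\ge-\lambda\left(1+\tfrac3{16}M_1\right).
\end{aligned}
$$
Thus $\int\Delta L\ge-Z\left(\frac23+\frac18M_1\right)$, and (20) becomes
$$
\tfrac74sM_1\le\tau+\cos\pi s+\tfrac{10}3s\le\tfrac58+\tfrac53 .
$$
The last step holds because $\cos\pi s+\frac{10}3s$ is increasing. Hence $M_1<4/(3s)$, and (15) gives
$$
\omega<\omega_*,\qquad\omega_*^2=\frac{4+5s}{3s}. \tag{21}
$$

### D. Exclusion of $\omega\le1/\sqrt5$

By (14) and (19),
$$
M_0\ge\frac1{2sS},\qquad\Theta\le2SI_2I_0 . \tag{22}
$$
In the present range,
$$\frac{SI_2}k=\frac{\omega S}{2s}\le\frac{\pi}{2\sqrt5}<\frac1{\sqrt2}.$$
Since $|R|\le|\phi||\chi|$ and $\sigma^2\ge1-\xi$, the inequality of the means gives
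$$
\Theta\ge k^2M_0+2k\int(1-\xi)|R|,\qquad\Theta\ge2k\int\sigma|R| . \tag{23}
$$

First insert $I_0=I_1+\int(1-\xi)R$ in (22). The first inequality in (23) gives $k^2M_0\le2SI_2I_1$. With $k=2sI_2/\omega$, the bound on $M_0$, and (17), this implies
$$
I_2\le\frac{\omega^2S^2}{s}\,I_1\le\tfrac{12}{25}I_1 .
$$

Next insert $I_0=2I_2-I_1+\int(1-\xi)(1+2\xi)R$. We have
$$
\frac{(1-\xi)^2(1+2\xi)^2}{\sigma^2}=(1-\xi)(1+2\xi)\,\frac{1+2\xi}{1+\xi}\le\frac98\cdot\frac32<2 .
$$
By the second inequality in (23), the integral contributes at most $\Theta$ to $2SI_2I_0$. Hence $I_1\le2I_2\le\frac{24}{25}I_1$. This is impossible, since $I_1>0$.

### E. Exclusion of $1/\sqrt5\le\omega\le\omega_*$

For real $\delta$, put $p=\alpha+\delta$ and $Y=(1-\xi)(p\xi-k)$. Then
$$
\sigma|\chi|^2\ge2YR-\frac{Y^2}{\sigma}|\phi|^2\ge2YR-(1-\xi)(p\xi-k)^2\sigma|\phi|^2 .
$$
Integrating with the help of (14), we find
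$$
\Theta\ge\left[(1+2\delta)k+k^2\right]M_0+(\alpha^2-\delta^2-2k\delta)M_1-\left[(1+s)^2-(\tfrac12-\delta)^2\right]M_2 .
$$
Also $(1+s)^2M_2=I_2+\frac12(1+s+\tau)$. So (19) implies that $T\le0$ for every $\delta$, where
$$
T=\left[(1+2\delta)k+k^2-S\tau\right]M_0+(\alpha^2-\delta^2-2k\delta)M_1+(\tfrac12-\delta)^2M_2-\frac{1+s+\tau}2 . \tag{24}
$$
In each of three ranges we exhibit a $\delta$ with $T>0$.

**Range $1/\sqrt5\le\omega\le1$.** Take $\delta=(\omega-1)/2$, so that $p=s+\omega/2$. The first term of (24) is at least $k^2M_1$. Substituting (14) and (15), and using $\alpha\le1$ and $G\le\frac34$ in the terms containing $k$ or $\tau=\omega k$, we obtain
$$
T\ge\frac p{2\alpha}\,\Psi+k\,\Pi+\frac{k^2}2,
$$
where
$$
\Psi=\left(1+s-\frac\omega2\right)\omega^2-\frac12+\frac{2-\omega}{4(1+s)},\qquad\Pi=\frac{3-2\omega-\omega^2-2\omega^3}6 .
$$

For $\omega\le\frac34$ we have $\Pi>0$. The inequality of the means gives
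$$\Psi\ge\omega\sqrt{2-\omega}-\tfrac12(1+\omega^3).$$
The right side is concave. It exceeds $0.01$ at $\omega=1/\sqrt5$ and $0.12$ at $\omega=\frac34$. Thus $T>0$.

For $\frac34\le\omega\le1$, the function $\Psi$ increases with $s$, so
$$\Psi\ge\frac\omega4\left[1-2(1-\omega)^2\right]\ge\frac7{32}\,\omega .$$
Moreover $p/2\alpha\ge\omega/2$ and $\Pi\ge-\frac13$. Thus $T\ge\frac{63}{1024}-\frac1{18}>0$.

For $\omega\ge1$ we take $\delta=\delta_0-k/2$, where $\delta_0=\frac12\max(S\omega-1,0)$. The coefficient of $M_0$ is then nonnegative, and
$$\delta^2+2k\delta=\delta_0^2+k\delta_0-\tfrac34k^2\le\tfrac43\delta_0^2 .$$
Hence
$$
T\ge\left(\alpha^2-\tfrac43\delta_0^2\right)M_1+(\tfrac12-\delta)^2M_2-\frac{1+s+\tau}2 . \tag{25}
$$

**Range $1\le\omega\le\frac32$.** Put $\epsilon=\omega-1$ and $\varrho=(s+\tau)/2$. Since $2\delta_0\le S\epsilon$ and $\alpha^2\ge2s$, (17) gives $\frac43\delta_0^2\le\frac25\alpha^2\epsilon^2$. By (15), the first term in (25) is at least
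$$
\alpha\left(1-\tfrac25\epsilon^2\right)\left(1+\epsilon+\tfrac12\epsilon^2\right)\ge\alpha\left(1+\tfrac9{10}\epsilon\right).
$$
Also $(\frac12-\delta)^2\ge\frac14-\delta\ge\frac14(1-2\epsilon)$. Therefore
$$
T\ge s+\tfrac9{10}\alpha\epsilon-\varrho+(1-2\epsilon)\frac\varrho{4G}.
$$
The right side is affine in $\epsilon$, so it suffices to check the endpoints.

At $\epsilon=\frac12$ it is positive, because $\varrho\le(5+17s)/24$ and $\frac9{40}>\frac5{24}$.

At $\epsilon=0$ it is clearly positive if $4G\le1$. Otherwise $\varrho<(1+s)/2$ gives
$$
\varrho\left(1-\frac1{4G}\right)<\frac{4G-1}{8s}=s-\frac{(1-2s)^2}{8s}\le s ,
$$
and it is again positive.

**Range $\frac32\le\omega\le\omega_*$.** By (12), (15) and (25), it is enough to prove that
$$
F(\omega)=\alpha^2-\tfrac13\max(S\omega-1,0)^2-\frac{17\alpha(1+s)}{12(1+\omega^2)}>0 .
$$
This function is concave on the interval. At the left endpoint, (17) gives
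$$
F(\tfrac32)\ge\alpha\left(\tfrac5{78}+\tfrac{22}{39}s\right)-\frac{S^2}{12}\ge\tfrac{11}{39}s-\tfrac15s>0 .
$$
At the right endpoint, $1+\omega_*^2=8\alpha/3s$ and $S\omega_*\le1+\frac14S^2\omega_*^2\le\frac95+s$. Hence
$$
3F(\omega_*)\ge\tfrac34+\tfrac{45}{32}G-\left(\tfrac45+s\right)^2=\tfrac{11}{100}-\tfrac{31}{160}s+\tfrac{13}{32}s^2>0 .
$$

Every value of $\omega$ allowed by (21) has now been excluded. This proves the lemma, and with it the reality of the spectrum in all cases of Theorem 1.

## V. Normalization of the wave functions

**Simplicity.** By (iii), $\Phi$ is analytic and unimodular on $E<0$. The Cauchy–Riemann equations and (11) give
$$
\frac d{dE}\arg\Phi=-\frac{\partial}{\partial y}\log|\Phi(E+iy)|\Big|_{y=0}\ge\frac1k>0 .
$$
So the zeros of $\Phi-1$ are simple. By (7), the zeros of $D$ are simple as well.

**The number of levels.** On $E<0$ we have $\arg\Phi=2\arg A-2\arg B$, and $-\arg B$ is nondecreasing by (10). We show that $\arg A\to+\infty$ as $E\to0^-$.

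For $E\le0$, (8) and (9) show that $\phi_1(r+i,E)$ does not vanish and that its phase increases with $r$. For $E<0$, (5) shows that the limiting phase is continuous in $E$, and equals $\arg A+k$ up to a constant. By continuity in $E$ on bounded intervals of $r$, it suffices to show that the phase is unbounded when $E=0$.

Suppose instead that it tends to a finite value $\vartheta$. Then $y={\rm Re}\left(e^{-i\vartheta}\phi_1\right)$ is positive for large $r$, and there
$$
y''/y={\rm Re}\,V+o(1)\,{\rm Im}\,V\le-\frac Z{2r}.
$$
This contradicts Sturm's comparison theorem.

Thus $\Phi=1$ at infinitely many points accumulating at zero. The entire function $[\phi_1,\phi_2]$ is not identically zero, so it has only finitely many zeros near zero. By (7), $H$ has infinitely many negative eigenvalues.

**The pseudo-norm.** For real $E<\inf{\rm Re}\,V$, (6) gives
$$
D(E)=-2\int_0^\infty\left(|\psi'|^2+({\rm Re}\,V-E)|\psi|^2\right)dx<0 .
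$$
The zeros of $D$ can therefore be listed as $E_0<E_1<\cdots$. Since they are simple, $(-1)^nD'(E_n)>0$.

Differentiating (4) in $E$ gives $[\psi_-,\partial_E\psi]'=-\psi_-\psi$ and $[\partial_E\psi_-,\psi]'=\psi_-\psi$. Integrating these over the right and left half-lines respectively, we find
$$
D'(E_n)=\int_{-\infty}^\infty\overline{\psi(-x,E_n)}\,\psi(x,E_n)\,dx . \tag{26}
$$
This is the pseudo-norm of [13]. The functions $\psi_n=|D'(E_n)|^{-1/2}\psi(\cdot,E_n)$ therefore have pseudo-norm $(-1)^n$. The proof of Theorem 1 is complete.

## VI. The limit $c\to0$

We now rescale so that $\beta=-1$, and keep $c$ as the small parameter. For $x\ge0$ put
$$
z=x-ic,\qquad\rho=|z|,\qquad P=E+\frac1\rho,\qquad s=\alpha-\tfrac12,\qquad\kappa=\frac1{2k}.
$$
Powers of $z$ are principal. The decaying solution is again normalized by $\psi\sim e^{-kx}x^\kappa$.

On $x\ge1$ the potential differs from its value at $c=0$ by $O(c/x^2)$. So $\psi$ and $\psi'$ converge there, with a uniform exponential bound, to the Whittaker solution $\psi_0=(2k)^{-\kappa}W_{\kappa,\alpha}(2kx)$ and its derivative. All limits below are locally uniform in $E$.

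Put $u=z^s\psi$ and $v=z^{-2s}u'$. Then
$$
u'=z^{2s}v,\qquad v'=-Pz^{-2s}u,\qquad D=\left(e^{-i\pi s}u^*v+e^{i\pi s}uv^*\right)\big|_{x=0}. \tag{27}
$$
The small-argument expansion of the Whittaker function [14] gives, for $\alpha>0$,
$$
a(E):=\lim_{x\to0}x^s\psi_0=\frac{(2k)^{\frac12-\alpha-\kappa}\,\Gamma(2\alpha)}{\Gamma(\frac12+\alpha-\kappa)} .
$$

**(a) $0<\alpha<\frac12$.** Both coefficients of the system (27) converge in $L^1(0,1)$. Hence $u(0)\to a$ and $v(0)\to2\alpha\tilde a$, where $\tilde a$ is the expression for $a$ with $\alpha$ replaced by $-\alpha$. Therefore
$$
D\to4\alpha\sin(\pi\alpha)\,a\tilde a=-\frac{\pi(2k)^{1-2\kappa}}{\cos(\pi\alpha)\,\Gamma(\frac12+\alpha-\kappa)\,\Gamma(\frac12-\alpha-\kappa)} . \tag{28}
$$
The zeros of the limit are simple and lie at $\kappa=n+\frac12-q\alpha$. These are the energies (2). In increasing order they alternate between $q=+1$ and $q=-1$, and the limit is negative below the first one. Hurwitz's theorem and (26) prove (a).

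**(b) $\alpha>\frac12$.** On $[0,1]$,
$$
u(x)=u(1)-v(1)\int_x^1z^{2s}dy-\int_x^1\left[P(t)z(t)^{-2s}\int_x^tz^{2s}dy\right]u(t)\,dt .
$$
The kernel is bounded by $t|P(t)|\le C$, and it converges uniformly for $t$ away from zero. Gronwall's inequality shows that $u\to x^s\psi_0$ uniformly on $[0,1]$.

In $v(0)=v(1)+\int_0^1Pz^{-2s}u\,dx$, substitute $x=cy$. Dominated convergence gives
$$
c^{2s}e^{-i\pi s}v(0)\to aK,\qquad K=\int_0^\infty\frac{(1+iy)^{-2s}}{\sqrt{1+y^2}}\,dy .
$$
By Cauchy's beta integral,
$$
K+\bar K=\frac{2^{1-2s}\sqrt\pi\,\Gamma(2s)}{\Gamma(2s+\frac12)}>0 .
$$
Thus $c^{2s}D\to(K+\bar K)\,a^2$. This limit has double zeros exactly at the $\mathcal E_{-1,n}$, which proves (b).

**(c) $\alpha>1$.** Now $2s>1$. Let $\mathcal E=-1/N^2$ and $E=\mathcal E+c\lambda$, with $\lambda$ in a compact set. The radial eigenfunction $\varphi=\psi_0(\cdot,\mathcal E)$ is $x^{1+s}e^{-x/N}$ times a real polynomial whose constant term $b$ is nonzero.

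Green's identity for $\psi(x)$ and $\varphi(z)$ reads
$$
(2\alpha b+o(1))\,u(0)+O(c^{1+2s})\,v(0)=-\int_0^\infty\left(c\lambda+\frac1\rho-\frac1z\right)\psi\,\varphi(z)\,dx . \tag{29}
$$
Here $|1/\rho-1/z|\le2c/\rho^2$, and $|\psi\varphi(z)|\le C\rho|u|$ on $[0,1]$.

Since $u$ is bounded on $[0,1]$, (27) gives $|v|\le C\rho^{-2s}$ and $|u(x)-u(0)|\le Cx$. Then (29) yields
$$|u(0)|\le Cc+Cc\log(1/c)\,|u(0)|,$$
so $u(0)=O(c)$ and $|u|\le C\rho$. A second use of (27), with $2s>1$, improves the bounds to
$$
|v|\le C\rho^{1-2s},\qquad|u(x)-u(0)|\le C\rho^2 . \tag{30}
$$

Divide (29) by $c$. The term containing $v(0)$ tends to zero, and the integrand is dominated. Also $(1/\rho-1/z)/c\to-i/x^2$. Hence
$$
\frac{u(0)}c\to-\frac{\|\varphi\|^2}{2\alpha b}\,(\lambda-i\gamma),\qquad\gamma=\frac1{\|\varphi\|^2}\int_0^\infty\frac{\varphi^2}{x^2}\,dx=\frac{\partial_\alpha\mathcal E}{2\alpha}=\frac2{\alpha N^3}.
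$$
The value of $\gamma$ follows from the Hellmann–Feynman formula.

By (30), replacing $u(x)$ by $u(0)$ in the integral for $v(0)$ produces an error $O\left(\int_0^1\rho^{1-2s}dx\right)=o(c^{1-2s})$. Thus
$$c^{2s-1}e^{-i\pi s}v(0)=K\,u(0)/c+o(1).$$
Inserting both limits in (27), we obtain
$$
c^{2s-2}D(\mathcal E+c\lambda)\to(K+\bar K)\,\frac{\|\varphi\|^4}{4\alpha^2b^2}\,(\lambda^2+\gamma^2).
$$
Hurwitz's theorem gives zeros at $\lambda=\pm i\gamma+o(1)$. Restoring $\beta$ gives (3), and Theorem 2 is proved.

## VII. Conclusions and discussions

At attractive coupling, the Hamiltonian (1) has a real spectrum for every shift $c$ and every coupling strength exactly when $\alpha\le1$. It is also real, for any $\alpha$, once $|\beta|c\ge\frac56(\alpha^2-\frac14)$. Symmetry breaking is therefore confined to strong cores at weak coupling, and (3) shows that it does occur there.

The range $0<\alpha<1$, reached in [10] through a normalization integral, thus lies within the unbroken phase, although the closed formula (2) is only a limit. For $0<\alpha<\frac12$ both series survive as $c\to0$, and the quasi-parity is the sign of the pseudo-norm. In particular, the states cannot all be normalized to $+1$. For $\alpha>\frac12$ only the $q=-1$ series survives, and it is doubled. This resembles the degeneracy found by Loudon [15] in the Hermitian case $\alpha=\frac12$.

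The constant $\frac56$ is not claimed to be optimal, and the exact phase boundary for $\alpha>1$ remains open. We have not treated repulsive coupling, nor the different, discontinuous potential obtained by replacing $|x-ic|$ with ${\rm sgn}(x)(x-ic)$.
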